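\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theomain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\MM{\mathcal{M}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Shift embeddability for actions of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an action of a finitely generated group on a compact metrizable space embeds in a cubical shift if and only if its dynamical dimension, in the sense of Meyerovitch, is finite. For a group with $r$ generators and an action of dynamical dimension $\delta$, a cube of dimension $\lfloor 2\delta\rfloor+4r+6$ suffices. The coefficient $2$ is optimal. We assume neither amenability nor freeness, and we use no markers.
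\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central problem of mean dimension theory is to decide which actions of a countable group $G$ embed equivariantly in a \emph{cubical shift} $([0,1]^d)^G$. Mean dimension \cite{Gro99,LW00} gives one obstruction, and the dimensions of the sets of periodic points give another. Lindenstrauss \cite{Lin99} showed that a minimal $\Z$-action of finite mean dimension embeds for some $d$. Gutman and Tsukamoto \cite{GT20} reached the optimal condition $\mdim<d/2$. This was extended to $\Z^k$-actions with the marker property in \cite{GQT19}, and by Naryshkin \cite{Nar24} to free actions of amenable groups having both the uniform Rokhlin property and comparison. Actions of arbitrary groups on finite-dimensional spaces are treated in \cite{GLM}.

In general the two obstructions are not sufficient. Dranishnikov and Levin \cite{DL25} found a free isometric $\Z$-action which embeds in no cubical shift. Meyerovitch \cite{Mey26} then defined the \emph{dynamical dimension} $\dim(X,G)$ of an action of any countable group. This invariant accounts for all the previously known obstructions. It is finite whenever the action is \emph{shift embeddable}, that is, embeds in $([0,1]^d)^G$ for some finite $d$. His work left open whether the converse holds. Shi \cite{Shi26} settled the case $G=\Z$ with a sharp embedding theorem. To our knowledge the converse was not known even for $G=\Z^2$.

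In this paper we prove the converse for all finitely generated groups. We show in Lemma \ref{flow} that a bound on the dynamical dimension yields a continuous flow along the generators, from the places where the space has too many coordinates to the places where it has few. Proposition \ref{transport} transports real coordinates along this flow, at a cost depending only on the number of generators. This gives approximate embeddings (Proposition \ref{approx}), from which we pass to an exact one (Proposition \ref{limit}). The outcome is the following statement.

\begin{theomain}\label{main}
Let $G$ be a group generated by $r\geq1$ elements, acting continuously on a compact metrizable space $X$. Then the action is shift embeddable if and only if $\dim(X,G)<\infty$. In that case it embeds in $([0,1]^d)^G$ with
\begin{equation}\label{bound}
d=\lfloor 2\dim(X,G)\rfloor+4r+6.
\end{equation}
\end{theomain}

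The coefficient $2$ cannot be lowered for any group (Example \ref{flores}). We do not claim that the additive term is optimal, and for $G=\Z$ the bound of \cite{Shi26} is better.

The transport step has an analogue in the work of Burguet and Shi on cellular automata with a continuous set of states \cite[Sections 4.2 and 5.1]{BS21}. They conjugate a strongly permutative automaton to a skew-product over a one-sided shift. In these coordinates each step pushes one new block into a window of fixed finite dimension, and the contents of the window determine the configuration. They use this normal form to compute the mean dimension of a given automaton. We build a coding of a similar shape. At each point of an orbit we sort a long list of coordinates by a continuous change of basis, apply the shift, and record the $r+2$ coordinates that leave the list. The limiting step also has a counterpart in \cite[Section 5.2]{BS21}, where limits of strongly permutative automata are studied. Borrowed ideas are credited where they appear.

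Theorem \ref{main} applies to several classes of actions defined without reference to dynamical dimension. The definitions are recalled in Section \ref{sec:appl}.

\begin{theomain}\label{second}
Let $G$ and $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If the action has the small boundary property, then it embeds in $([0,1]^{4r+6})^G$. This holds in particular when it has at most countably many ergodic invariant measures, or no invariant measure at all.
\item Assume $G$ is amenable and the action has the uniform Rokhlin property. Then it is shift embeddable if and only if $\mdim(X,G)<\infty$, and one may take $d=\lfloor2\mdim(X,G)\rfloor+4r+6$.
\end{enumerate}
\end{theomain}

For finitely generated groups, the second item removes the comparison hypothesis from Naryshkin's theorem at the price of an additive constant.

\section{Background on dynamical dimension}\label{sec:back}

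Throughout, $G$ is a countable group acting by homeomorphisms on a non-empty compact metric space $(X,\dist)$. We let $\MM$ be the set of invariant Borel probability measures, which may be empty. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the associated uniform norm on $C(X,\R^d)$.

For a finite open cover $\VV$ of $X$ we put $\ord(\VV,x)=\sharp\{V\in\VV: x\in V\}-1$. The \emph{dynamical dimension} \cite{Mey26} is
$$
\dim(X,G)=\sup_{\UU}\ \inf_{\VV\succ\UU}\ \sup_{\mu\in\MM}\int\ord(\VV,x)\,d\mu(x),
$$
where $\UU$ and $\VV$ are finite open covers and $\VV\succ\UU$ means that $\VV$ refines $\UU$. By convention $\dim(X,G)=0$ when $\MM$ is empty. Every subsystem of $([0,1]^d)^G$ has dynamical dimension at most $d$. This is due to Meyerovitch, and we recall a proof in Appendix \ref{app}.

The shift on $(\R^d)^G$ is given by $(g\xi)_h=\xi_{hg}$. Every $f\in C(X,\R^d)$ defines a continuous equivariant map
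$$
I_f:X\to(\R^d)^G,\qquad x\mapsto (f(gx))_{g\in G}.
$$
We say that $f$ is \emph{$\epsilon$-separating} when $I_f(x)=I_f(y)$ implies $\dist(x,y)<\epsilon$.

A \emph{cellular automaton} (CA for short) on $(\R^d)^G$ is a map $\Theta$ of the form $\Theta(\xi)_g=\theta\big((\xi_{hg})_{h\in F}\big)$, with $F\subset G$ finite and $\theta:(\R^d)^F\to\R^d$ continuous. We call it \emph{invertible} when it has an inverse which is a CA. We have $\Theta\circ I_f=I_{\Theta_*f}$, where $\Theta_*f(x)=\theta\big((f(hx))_{h\in F}\big)$.

We will use the following elementary facts.
\begin{itemize}
\item Let $f$ be $\epsilon$-separating. By compactness there is a finite set $F\subset G$ such that $\max_{g\in F}|f(gx)-f(gy)|$ is bounded away from zero on $\{(x,y):\dist(x,y)\geq\epsilon\}$. Hence the $\epsilon$-separating maps form an open subset of $C(X,\R^d)$.
\item If $f$ is $\epsilon$-separating for all $\epsilon>0$, then $I_f$ is an embedding. After an affine rescaling of $f$, it takes values in $([0,1]^d)^G$.
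\item If $\Theta$ is an invertible CA, then $\Theta_*$ is a homeomorphism of $C(X,\R^d)$, because local rules are uniformly continuous on bounded sets. It preserves the set of $\epsilon$-separating maps.
\end{itemize}

\section{Flows along the generators}

From now on $s_1,\dots,s_r$ generate $G$. For $\varphi=(\varphi_1,\dots,\varphi_r)\in C(X,\R^r)$ we let
$$
\partial\varphi(x)=\sum_{j=1}^r\big(\varphi_j(x)-\varphi_j(s_j^{-1}x)\big).
$$
We view $\varphi_j(x)$ as an amount sent from $x$ to $s_jx$, so that $\partial\varphi(x)$ is the net amount leaving $x$. Such flows are familiar from \cite{BW92} and, as a route to equidecompositions, from \cite{MU17}. The next lemma is the standard duality between coboundaries and invariant measures.

\begin{lem}\label{flow}
Let $\psi:X\to\R$ be bounded and upper semi-continuous, with $\int\psi\,d\mu<0$ for all $\mu\in\MM$. Then there is a continuous map $\varphi:X\to[0,\infty)^r$ with $\partial\varphi>\psi$ everywhere.
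\end{lem}

\begin{proof}
The set $\mathcal C=\{u\in C(X,\R):u>\psi\}$ is non-empty and convex. It is open, since $u-\psi$ attains its minimum. Suppose it is disjoint from the linear subspace $\partial C(X,\R^r)$. By the Hahn--Banach theorem there is a non-zero signed measure $\mu$ which vanishes on this subspace and is positive on $\mathcal C$.

As $\mathcal C$ is stable under adding non-negative functions, $\mu$ is a positive measure, and we normalize it. It is invariant under each $s_j$, so $\mu\in\MM$. Since $\psi$ is the decreasing limit of a sequence in $\mathcal C$, we get $\int\psi\,d\mu\geq0$, a contradiction.

Therefore $\partial\varphi\in\mathcal C$ for some $\varphi$. Adding a constant to each $\varphi_j$ does not change $\partial\varphi$, so we may assume $\varphi_j\geq0$.
\end{proof}

\section{Transport of coordinates along a flow}\label{sec:transport}

We want to send a list of about $\varphi_j(x)$ real numbers from $x$ to $s_jx$, continuously in $x$. We have no control on the size of $\varphi$, and a number could circulate forever without being recorded. To prevent this we give each position in a list a weight. At every point the heaviest entries are recorded, and the other significant entries move to heavier positions.

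\subsection{Continuous sorting}

Let $\mathcal D_n$ be the set of diagonal $n\times n$ matrices with positive diagonal entries. For $D\in\mathcal D_n$ we let $D^\downarrow$ be the matrix obtained by putting these entries in non-increasing order. The permutation which sorts $D$ is not continuous in $D$. The following estimate for the Gram--Schmidt process provides a substitute.

\begin{lem}\label{sort}
For every $n$ there are a constant $K=K(n)\geq1$ and a continuous map $U:\mathcal D_n\to O(n)$ such that
$$
K^{-1}|Du|\leq|D^\downarrow U(D)u|\leq K|Du|\qquad\text{for all }D\in\mathcal D_n,\ u\in\R^n.
$$
\end{lem}

\begin{proof}
Fix a real $n\times n$ matrix $A$ all of whose minors are non-zero. The constants implied by $\asymp$ and $\lesssim$ depend only on $A$. Let $\omega_1\geq\dots\geq\omega_n$ be the diagonal entries of $D^\downarrow$. Write $DA=QR$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal. Both factors are continuous in $D$.

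By the Cauchy--Binet formula, the $k$-dimensional volume spanned by the columns of $DA$ indexed by a set $J$ of size $k$ is
$$
\Big(\sum_{\sharp I=k}\det(A_{I,J})^2\prod_{i\in I}D_{ii}^2\Big)^{1/2}\asymp\omega_1\cdots\omega_k .
$$
For $J=\{1,\dots,k\}$ this volume equals $R_{11}\cdots R_{kk}$. Hence $R_{kk}\asymp\omega_k$. For $J=\{1,\dots,k-1,l\}$ with $l>k$ it is at least $R_{11}\cdots R_{k-1,k-1}|R_{kl}|$. Hence $|R_{kl}|\lesssim\omega_k$.

Thus $R=D^\downarrow B$, where $B$ is triangular with bounded entries and with diagonal entries bounded away from zero. So $B$ and $B^{-1}$ are bounded independently of $D$. Transposing gives $A^{\top}D=B^{\top}D^\downarrow Q^{\top}$, and therefore $|Du|\asymp|D^\downarrow Q^{\top}u|$. We take $U(D)=Q^{\top}$.
\end{proof}

\subsection{Weighted lists}

Fix an integer $M\geq2$ and a real number $0<t<1$. We put
$$
n=(r+1)M\qquad\text{and}\qquad c=r+2,
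$$
so that $c<n$. We view $\R^n$ as $r+1$ blocks $\R^M$, numbered from $0$ to $r$. For $\lambda=(\lambda_0,\dots,\lambda_r)\in[0,M]^{r+1}$ we let $D_t(\lambda)\in\mathcal D_n$ be the matrix whose entry at position $i\in\{1,\dots,M\}$ of block $j$ is
$$
t^{\,i/\max(i,\lambda_j)}.
$$
It depends continuously on $\lambda$. The number $\lambda_j$ plays the role of the length of the $j$-th list: all positions $i\geq\lambda_j$ have the least possible weight $t$.

\begin{lem}\label{count}
Let $\lambda,\lambda'\in[0,M]^{r+1}$ satisfy $\sum_j\lambda_j=1+\sum_j\lambda'_j$. Let $(\omega_k)$ and $(\omega'_k)$ be the diagonal entries of $D_t(\lambda)^\downarrow$ and $D_t(\lambda')^\downarrow$. Then
$$
\omega_k\leq t+t^{1/n}\omega'_{k-c}\qquad\text{for }c<k\leq n.
$$
\end{lem}

\begin{proof}
For $0\leq\theta<1$, the number of diagonal entries of $D_t(\lambda)$ which are at least $t^\theta$ equals $\sum_j\lfloor\theta\lambda_j\rfloor$. The same holds for $\lambda'$.

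Write $\omega_k=t^\theta$, so that $1/M\leq\theta\leq1$. We may assume $\theta<1$. With $\Lambda=\sum_j\lambda'_j\leq n$ we have $k\leq\theta(\Lambda+1)<\theta\Lambda+1$. Put $\theta'=\theta-1/n\in[0,1)$. Then
$$
\sum_j\lfloor\theta'\lambda'_j\rfloor>\theta'\Lambda-(r+1)\geq\theta\Lambda-(r+2)>k-c-1 .
$$
So at least $k-c$ entries of $D_t(\lambda')$ are at least $t^{\theta'}$. This means $\omega'_{k-c}\geq t^{-1/n}\omega_k$.
\end{proof}

\subsection{Reading the lists through a fixed window}

In the next statement the point $x$ has $\alpha(x)$ coordinates to send away and room for $\beta(x)$ coordinates. The size $r+2$ of the additional window depends neither on $M$ nor on $\varphi$.

\begin{prop}\label{transport}
Let $\varphi:X\to[0,\infty)^r$ be continuous, and put $\alpha=\max(\partial\varphi,0)$ and $\beta=\max(-\partial\varphi,0)$. Let $M\geq2$ be an integer bounding the functions $\alpha+1,\beta,\varphi_1,\dots,\varphi_r$ from above. For all $a\in C(X,\R^M)$ and $\rho>0$ there are $e\in C(X,\R^{r+2})$ and $w_0\in C(X,\R^M)$ with the following property. Assume that $x,y\in X$ satisfy, for every $g\in G$,
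\begin{equation}\label{hyp}
\varphi(gx)=\varphi(gy),\qquad e(gx)=e(gy),\qquad w_{0,i}(gx)=w_{0,i}(gy)\ \text{ for }1\leq i<\beta(gx).
\end{equation}
Then $|a_i(x)-a_i(y)|<\rho$ for all $1\leq i\leq\alpha(x)$.
\end{prop}

\begin{proof}
Let $K=K(n)$ and $U$ be given by Lemma \ref{sort}, and let $L=4\|a\|$. Choose $0<t<1$ so small that
\begin{equation}\label{small}
2r^2K^2t^{1/n}\leq\tfrac12\qquad\text{and}\qquad(2K+1)L\,t^{1/M}<\rho .
\end{equation}

1. \emph{Construction.} The incoming and outgoing weights at $x$ are
\begin{align*}
D(x)&=D_t\big(\alpha(x)+1,\ \varphi_1(s_1^{-1}x),\dots,\varphi_r(s_r^{-1}x)\big),\\
D'(x)&=D_t\big(\beta(x),\ \varphi_1(x),\dots,\varphi_r(x)\big).
\end{align*}
Since $\alpha-\beta=\partial\varphi$, Lemma \ref{count} applies to this pair of matrices.

Let $\sigma(v_1,\dots,v_n)=(v_2,\dots,v_n,0)$ be the shift on $\R^n$. We look for continuous maps $u,v,w:X\to\R^n$, where $w$ has blocks $w_0,\dots,w_r$, such that
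\begin{align}
u(x)&=\big(a(x),\ w_1(s_1^{-1}x),\dots,w_r(s_r^{-1}x)\big),\label{equ}\\
v(x)&=U(D(x))\,u(x),\label{eqv}\\
w(x)&=\tfrac1{2r}\,U(D'(x))^{-1}\sigma^c v(x).\label{eqw}
\end{align}
Substituting \eqref{equ} and \eqref{eqv} in \eqref{eqw} gives a fixed point equation for $w$ in $C(X,\R^n)$. The matrices $U(\cdot)$ are orthogonal, so the corresponding map is $\frac12$-Lipschitz. Hence there is a unique solution. It satisfies $\|u\|\leq\|a\|+r\|w\|\leq\|a\|+\frac12\|u\|$, so that $\|u\|$, $\|v\|$ and $\|w\|$ are at most $L/2$.

This defines $w_0$. We let $e=(v_1,\dots,v_c)$ be the coordinates erased by $\sigma^c$.

\medskip
2. \emph{Decoding.} Let $x,y$ satisfy \eqref{hyp}. The weights depend only on the values of $\varphi$ along the orbit, so $D(gx)=D(gy)$ and $D'(gx)=D'(gy)$ for all $g$. Put
$$
E=\sup_{g\in G}\big|D(gx)\big(u(gx)-u(gy)\big)\big|\leq L .
$$
Fix $g\in G$. We write $D$ and $D'$ for the weights at $gx$, and $\Delta u=u(gx)-u(gy)$. We define $\Delta v$ and $\Delta w$ in the same way. These three vectors have norm at most $L$.

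We first bound $D'\Delta w$ block by block. In block $0$, the positions $i<\beta(gx)$ of $\Delta w$ vanish by \eqref{hyp}, and the other positions have weight $t$. For $j\geq1$, block $j$ of $D'\Delta w$ is also block $j$ of $D(s_jgx)\big(u(s_jgx)-u(s_jgy)\big)$, by \eqref{equ}. Therefore
$$
|D'\Delta w|\leq tL+rE .
$$

Next, the first $c$ coordinates of $\Delta v$ vanish, because $e(gx)=e(gy)$. Using Lemma \ref{sort}, then Lemma \ref{count}, then \eqref{eqw} and Lemma \ref{sort} again, we get
\begin{align*}
|D\Delta u|&\leq K|D^\downarrow\Delta v|\\
&\leq Kt|\Delta v|+Kt^{1/n}|(D')^\downarrow\sigma^c\Delta v|\\
&\leq KLt+2rK^2t^{1/n}|D'\Delta w|\\
&\leq KLt+2rK^2t^{1/n}(tL+rE).
\end{align*}
Taking the supremum over $g$ and using \eqref{small}, we obtain $E\leq KLt+\frac12Lt+\frac12E$. Thus $E\leq(2K+1)Lt$.

Finally let $1\leq i\leq\alpha(x)$. Then $i/(\alpha(x)+1)\leq1-1/M$, so the weight of $a_i$ in $D(x)$ is at least $t^{1-1/M}$. Consequently
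$$
|a_i(x)-a_i(y)|\leq t^{-1+1/M}E\leq(2K+1)L\,t^{1/M}<\rho .
$$
This completes the proof.
\end{proof}

\section{Embedding in a cubical shift}

\subsection{Approximate embeddings}

We combine Proposition \ref{transport} with the general position argument of the Menger--N\"obeling theorem.

\begin{prop}\label{approx}
Let $m>2\dim(X,G)+1$ be an integer. For all $h\in C(X,\R^m)$ and $\epsilon>0$ there are $h'\in C(X,\R^m)$ and $b'\in C(X,\R^{2r+2})$ such that $\|h'-h\|<\epsilon$ and $(h',b')$ is $\epsilon$-separating.
\end{prop}

\begin{proof}
1. \emph{The cover and the flow.} Choose a finite cover $\VV$ by non-empty open sets of diameter less than $\epsilon$, on each of which $h$ oscillates by less than $\epsilon/3$, such that
$$
\int\big(2\ord(\VV,x)+1\big)\,d\mu(x)<m\qquad\text{for all }\mu\in\MM .
$$
Let $p=(p_V)_{V\in\VV}$ be a partition of unity with closed supports $\supp p_V\subset V$. The function $\nu(x)=\sharp\{V:x\in\supp p_V\}$ is upper semi-continuous, and $1\leq\nu(x)\leq\ord(\VV,x)+1$. Lemma \ref{flow}, applied to $\psi=2\nu-1-m$, gives a continuous map $\varphi:X\to[0,\infty)^r$ with
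\begin{equation}\label{eqq}
q:=m+\partial\varphi>2\nu-1\geq1 .
\end{equation}
Let $\alpha$, $\beta$ and $M$ be as in Proposition \ref{transport}, with moreover $M\geq m$. Note that $q=m+\alpha-\beta\leq m+M$.

\medskip
2. \emph{General position.} For each $V\in\VV$ pick $x_V\in V$ and $z_V\in\R^{m+M}$ such that the projection of $z_V$ to the first $m$ coordinates is within $\epsilon/3$ of $h(x_V)$. A generic choice ensures that, for every $1\leq k\leq m+M$, the projections to the first $k$ coordinates of any $k+1$ or fewer of the $z_V$ are affinely independent. Hence there is $\rho>0$ such that
$$
\max_{i\leq k}\Big|\sum_V\gamma_Vz_{V,i}\Big|\geq\rho\sum_V|\gamma_V|
$$
for all such $k$ and all real vectors $(\gamma_V)$ with sum zero and at most $k+1$ non-zero entries.

Put $z(x)=\sum_Vp_V(x)z_V$. If $q(x)=q(y)$, then $\nu(x)+\nu(y)\leq\lfloor q(x)\rfloor+1$ by \eqref{eqq}. Therefore
\begin{equation}\label{gp}
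q(x)=q(y)\quad\Longrightarrow\quad\max_{i\leq q(x)}|z_i(x)-z_i(y)|\geq\rho\sum_V|p_V(x)-p_V(y)| .
\end{equation}

\medskip
3. \emph{The perturbation.} Apply Proposition \ref{transport} to $a=(z_{m+1},\dots,z_{m+M})$ and $\rho$, and let $e$ and $w_0$ be the resulting maps. We set $b'=(\varphi,e)$ and
$$
h'_i(x)=z_i(x)+\eta\,\max\big(i-q(x),0\big)\,w_{0,m+1-i}(x),\qquad1\leq i\leq m .
$$
The map $(z_1,\dots,z_m)$ is within $2\epsilon/3$ of $h$. We fix $\eta>0$ so small that $\|h'-h\|<\epsilon$.

\medskip
4. \emph{Separation.} Assume $I_{(h',b')}(x)=I_{(h',b')}(y)$. The first two conditions in \eqref{hyp} hold, and so $q(gx)=q(gy)$ for all $g$.

To check the third condition, let $g\in G$ satisfy $\beta(gx)>0$, that is, $q(gx)<m$. For $i\leq q(gx)$ we have $h'_i=z_i$ at both $gx$ and $gy$. By \eqref{gp} we get $p(gx)=p(gy)$, and then $z(gx)=z(gy)$. The definition of $h'$ now gives
$$
w_{0,m+1-i}(gx)=w_{0,m+1-i}(gy)\qquad\text{for }q(gx)<i\leq m .
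$$
As $q(gx)=m-\beta(gx)$, this covers all positions of $w_0$ smaller than $\beta(gx)$. Thus \eqref{hyp} holds.

If $q(x)<m$, we have just seen that $p(x)=p(y)$. If $q(x)\geq m$, then $z_i(x)=h'_i(x)=h'_i(y)=z_i(y)$ for $i\leq m$, and Proposition \ref{transport} gives $|z_i(x)-z_i(y)|<\rho$ for $m<i\leq q(x)$. By \eqref{gp} we obtain $\sum_V|p_V(x)-p_V(y)|<1$. In both cases some $p_V$ is positive at $x$ and at $y$. Therefore $\dist(x,y)<\epsilon$.
\end{proof}

\subsection{Freeing coordinates with invertible CA's}

Proposition \ref{approx} uses $2r+2$ new coordinates at each scale. We show that two such blocks, used in turn, are enough for all scales. The argument is an equivariant form of the shearing trick of Klee \cite{Kle55} and of Isbell's embedding theorem for inverse limits \cite{Isb59}.

\begin{prop}\label{limit}
Let $m,k\geq1$. Assume that for all $h\in C(X,\R^m)$ and $\epsilon>0$ there is an $\epsilon$-separating map $(h',b')\in C(X,\R^m\times\R^k)$ with $\|h'-h\|<\epsilon$. Then $X$ embeds in $([0,1]^{m+2k})^G$.
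\end{prop}

\begin{proof}
Write $\R^{m+2k}=\R^m\times\R^k\times\R^k$. Call $f\in C(X,\R^{m+2k})$ \emph{flat} if $\Theta_*f$ has the form $(h,b,0)$ for some invertible CA $\Theta$. The closure $\mathcal F$ of the set of flat maps is a non-empty complete metric space. For each $\epsilon>0$ the $\epsilon$-separating maps are open in $\mathcal F$. By Baire's theorem it is enough to prove that they are dense in $\mathcal F$.

Each $\Theta_*$ is a homeomorphism preserving both flat maps and $\epsilon$-separating maps. So we only need to approximate a map $(h,b,0)$ by flat $\epsilon$-separating maps.

Let $\eta>0$. Choose $0<\epsilon'<\min(\epsilon,\eta)$ such that $\dist(x,y)<\epsilon'$ implies $|b(x)-b(y)|<\eta$. Let $(h',b')$ be $\epsilon'$-separating with $\|h'-h\|<\epsilon'$. Multiplying $b'$ by a small positive constant, we may assume $\|b'\|<\eta$. There is a finite set $F\subset G$ such that any two points in a fiber of
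$$
\pi:X\to(\R^{m+k})^F,\qquad x\mapsto\big(h'(gx),b'(gx)\big)_{g\in F},
$$
are at distance less than $\epsilon'$.

For each $\zeta\in\pi(X)$ pick $x_\zeta\in\pi^{-1}(\zeta)$. By compactness, $\zeta$ has an open neighborhood $O_\zeta$ with $|b-b(x_\zeta)|<\eta$ on $\pi^{-1}(O_\zeta)$. Gluing the constants $b(x_\zeta)$ with a partition of unity gives a continuous map $\theta:(\R^{m+k})^F\to\R^k$ with $\|\theta\circ\pi-b\|\leq\eta$.

The map $f=(h',\theta\circ\pi,b')$ is $\epsilon$-separating and lies within $3\eta$ of $(h,b,0)$. Consider the CA
$$
\Theta(\xi,\xi',\xi'')_g=\Big(\xi_g,\ \xi''_g,\ \xi'_g-\theta\big((\xi_{\gamma g},\xi''_{\gamma g})_{\gamma\in F}\big)\Big).
$$
It is a shear followed by an exchange of two blocks, hence it is invertible. Since $\Theta_*f=(h',b',0)$, the map $f$ is flat.
\end{proof}

\subsection{Characterization of shift embeddability}

\begin{proof}[Proof of Theorem \ref{main}]
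A shift embeddable action has finite dynamical dimension by Proposition \ref{upper}. Conversely, assume $\dim(X,G)<\infty$. Let $m=\lfloor2\dim(X,G)\rfloor+2$ and $k=2r+2$. Then $m>2\dim(X,G)+1$, so Proposition \ref{approx} provides the hypothesis of Proposition \ref{limit}. The integer $m+2k$ is the one in \eqref{bound}.
\end{proof}

\begin{ex}\label{flores}
Let $G$ act trivially on the $N$-skeleton $X$ of a $(2N+2)$-simplex. All Dirac measures are invariant, so $\dim(X,G)=N$. An equivariant embedding in $([0,1]^d)^G$ takes values in the constant configurations. By the van Kampen--Flores theorem $X$ does not embed in $\R^{2N}$, so $d\geq2N+1$. Hence the coefficient $2$ in \eqref{bound} is optimal.
\end{ex}

\begin{rem}
Theorem \ref{main} also holds for countable groups in which every finite subset lies in a subgroup with $r$ generators, such as $\mathbb Q^r$. Indeed, let $\psi$ be as in the proof of Proposition \ref{approx}. The probability measures with $\int\psi\,d\mu\geq0$ form a compact set, and none of them is $G$-invariant. So there is a subgroup $H$ with $r$ generators such that none of them is $H$-invariant. The rest of that proof may be run with $H$, and Proposition \ref{limit} holds for every countable group.
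\end{rem}

Our method pays a fixed cost for each generator, so it does not answer the following question.

\begin{ques}
Let $G$ be any countable amenable group. Does $\dim(X,G)<d/2$ imply that $X$ embeds in $([0,1]^d)^G$?
\end{ques}

\section{Actions with small boundaries or Rokhlin towers}\label{sec:appl}

The two lemmas of this section compare the dynamical dimension with older notions, as is done in \cite{Mey26}. We claim no novelty for them and give the proofs for completeness.

\subsection{Small boundary property}

The action has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries are null for every $\mu\in\MM$.

\begin{lem}[{\cite[Theorem 5.1]{Mey26}}]\label{sbp}
The small boundary property implies $\dim(X,G)=0$.
\end{lem}

\begin{proof}
We may assume $\MM\neq\emptyset$. Given $\UU$, choose a finite partition of $X$ into sets with null boundaries, each having its closure inside a member of $\UU$. Let $B$ be the union of these boundaries. For small $\eta>0$ the open $\eta$-neighborhoods of the pieces form a refinement $\VV_\eta$ of $\UU$. The function $\ord(\VV_\eta,\cdot)$ is bounded by the number of pieces, and it vanishes outside any given neighborhood of $B$ once $\eta$ is small. Since $B$ is closed and $\MM$ is compact, $B$ has neighborhoods of arbitrarily small measure, uniformly over $\MM$.
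\end{proof}

\subsection{Uniform Rokhlin property}

Let $G$ be amenable. For a finite set $F\subset G$ we let $N(\UU,F)$ be the least value of $\max_x\ord(\mathcal W,x)$ over the finite open refinements $\mathcal W$ of $\bigvee_{g\in F}g^{-1}\UU$. The mean dimension $\mdim(X,G)$ is the supremum over $\UU$ of the limit of $N(\UU,F)/\sharp F$ as $F$ becomes more and more left invariant \cite{LW00}.

The action has the \emph{uniform Rokhlin property} \cite{Niu22} if, for every $\eta>0$, there are finitely many closed sets $B_i\subset X$ and finite sets $F_i\subset G$, as invariant as we wish, such that:
\begin{itemize}
\item the sets $gB_i$, over all $i$ and $g\in F_i$, are pairwise disjoint;
\item their union has measure at least $1-\eta$ for every $\mu\in\MM$.
\end{itemize}

\begin{lem}\label{urp}
The uniform Rokhlin property implies $\dim(X,G)\leq\mdim(X,G)$.
\end{lem}

\begin{proof}
Fix $\UU$ and let $\Sigma$ be the simplex of probability vectors indexed by $\UU$. For a finite set $F$, take a cover $\mathcal W$ realizing $N(\UU,F)$. Send each $W\in\mathcal W$ to a vertex $(U_g)_{g\in F}$ of the polytope $\Sigma^F$ with $gW\subset U_g$ for all $g\in F$. Extend this map to the nerve of $\mathcal W$ by induction on skeleta, sending each $k$-simplex into the $k$-skeleton of the smallest face containing the images of its vertices. This is possible because the $k$-skeleton of a convex polytope is $(k-1)$-connected.

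Composing with a partition of unity for $\mathcal W$, we get continuous maps $p^F_g:X\to\Sigma$, $g\in F$, such that
$$
p^F_g(x)_U>0\ \Rightarrow\ gx\in U,\qquad\text{and}\qquad\sum_{g\in F}\big(\sharp\supp p_g^F(x)-1\big)\leq N(\UU,F).
$$

Now take $B_i$ and $F_i$ as above with $N(\UU,F_i)\leq(\mdim(X,G)+\eta)\sharp F_i$. Choose disjoint open neighborhoods of the sets $gB_i$. In each of them, interpolate linearly between $y\mapsto p_g^{F_i}(g^{-1}y)$ and a fixed partition of unity subordinate to $\UU$. This yields a continuous map $p:X\to\Sigma$ with $\{p_U>0\}\subset U$, and with $p(gx)=p_g^{F_i}(x)$ for $x\in B_i$ and $g\in F_i$. The sets $\{p_U>0\}$ form a refinement $\VV$ of $\UU$, and for all $\mu\in\MM$ we have
$$
\int\ord(\VV,x)\,d\mu(x)\leq\sum_i\mu(B_i)N(\UU,F_i)+\eta\,\sharp\UU\leq\mdim(X,G)+\eta+\eta\,\sharp\UU .
$$
We conclude by letting $\eta$ go to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
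The first item follows from Lemma \ref{sbp} and Theorem \ref{main}. Suppose there are at most countably many ergodic measures. Then all but countably many spheres around a given point are null for each of them, and hence for every invariant measure. So the small boundary property holds.

For the second item, subsystems of $([0,1]^d)^G$ have mean dimension at most $d$ \cite{LW00}. The converse and the value of $d$ follow from Lemma \ref{urp} and Theorem \ref{main}.
\end{proof}

\appendix

\section{Dynamical dimension of cubical subshifts}\label{app}

\begin{prop}[Meyerovitch \cite{Mey26}]\label{upper}
Every subsystem $X$ of $([0,1]^d)^G$ satisfies $\dim(X,G)\leq d$.
\end{prop}

\begin{proof}
Given $\UU$, choose a finite set $F\subset G$ and an integer $N$ such that any subset of $X$ on which the coordinates $\xi_{g,i}$, $g\in F$, oscillate by at most $4/N$ lies in a member of $\UU$. For $g\in F$ choose a continuous staircase function $\chi_g:[0,1]\to[0,1]$ within $1/N$ of the identity, with values in $\frac1N\Z$ outside a finite union $Z_g$ of short intervals. We may take the sets $Z_g$ pairwise disjoint.

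Triangulate the cubical grid of mesh $1/N$ on $([0,1]^d)^F$. Let $\VV$ be the pullback of the open stars of its vertices by $\xi\mapsto(\chi_g(\xi_{g,i}))_{g,i}$. Then $\VV\succ\UU$. Moreover $\ord(\VV,\xi)$ is at most the dimension of the smallest grid cell containing the image of $\xi$, and so at most $\sharp\{(g,i):\xi_{g,i}\in Z_g\}$. By invariance, every $\mu\in\MM$ satisfies
$$
\int\ord(\VV,\xi)\,d\mu(\xi)\leq\sum_{i=1}^d\sum_{g\in F}\mu\{\xi:\xi_{1_G,i}\in Z_g\}\leq d .
$$
This completes the proof.
\end{proof}

\begin{thebibliography}{GQT19}

\bibitem[BS21]{BS21}
D. Burguet and R. Shi.
Mean dimension of continuous cellular automata.
arXiv:2105.09708, 2021.

\bibitem[BW92]{BW92}
J. Block and S. Weinberger.
Aperiodic tilings, positive scalar curvature, and amenability of spaces.
\emph{J. Amer. Math. Soc.}, 5:907--918, 1992.

\bibitem[DL25]{DL25}
A. Dranishnikov and M. Levin.
A free $\Z$-action by isometries on a compact metric space which is not embeddable into a cubical shift.
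arXiv:2508.14628, 2025.

\bibitem[GLM]{GLM}
Y. Gutman, M. Levin and T. Meyerovitch.
Equivariant embedding of finite-dimensional dynamical systems.
\emph{Math. Ann.}, 2025.

\bibitem[GQT19]{GQT19}
Y. Gutman, Y. Qiao and M. Tsukamoto.
Application of signal analysis to the embedding problem of $\Z^k$-actions.
\emph{Geom. Funct. Anal.}, 29:1440--1502, 2019.

\bibitem[Gro99]{Gro99}
M. Gromov.
Topological invariants of dynamical systems and spaces of holomorphic maps. I.
\emph{Math. Phys. Anal. Geom.}, 2:323--415, 1999.

\bibitem[GT20]{GT20}
Y. Gutman and M. Tsukamoto.
Embedding minimal dynamical systems into Hilbert cubes.
\emph{Invent. Math.}, 221:113--166, 2020.

\bibitem[Isb59]{Isb59}
J. R. Isbell.
Embeddings of inverse limits.
\emph{Ann. of Math.}, 70:73--84, 1959.

\bibitem[Kle55]{Kle55}
V. L. Klee.
Some topological properties of convex sets.
\emph{Trans. Amer. Math. Soc.}, 78:30--45, 1955.

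\bibitem[Lin99]{Lin99}
E. Lindenstrauss.
Mean dimension, small entropy factors and an embedding theorem.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 89:227--262, 1999.

\bibitem[LW00]{LW00}
E. Lindenstrauss and B. Weiss.
Mean topological dimension.
\emph{Israel J. Math.}, 115:1--24, 2000.

\bibitem[Mey26]{Mey26}
T. Meyerovitch.
A new notion of dimension for dynamical systems and shift embeddability.
arXiv:2601.13161, 2026.

\bibitem[MU17]{MU17}
A. Marks and S. Unger.
Borel circle squaring.
\emph{Ann. of Math.}, 186:581--605, 2017.

\bibitem[Nar24]{Nar24}
P. Naryshkin.
URP, comparison, mean dimension, and sharp shift embeddability.
arXiv:2410.01757, 2024.

\bibitem[Niu22]{Niu22}
Z. Niu.
Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras.
\emph{J. Anal. Math.}, 146:595--672, 2022.

\bibitem[Shi26]{Shi26}
R. Shi.
A sharp embedding theorem for topological dynamical systems.
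arXiv:2609.05664, 2026.

\end{thebibliography}

\end{document}
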